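\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\title[Variational estimates for paraproducts: a short proof]
{A short proof of the variational estimates for paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the variation norm and jump estimates for
paraproducts of Do, Muscalu and Thiele (Theorem~\ref{main}), for all
exponents and for discrete, continuous and mixed data. Every case follows
from one pointwise bound by a Hilbert space valued martingale
(Proposition~\ref{pointwise}).
\end{abstract}

\maketitle

\section{Introduction and Main Theorem}

Let $\E_i$ denote averaging over the dyadic cubes of side length $2^{-i}$
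in $\R^n$. A sequence of functions $f=(f_i)_{i\in\Z}$ is a \emph{discrete}
Littlewood-Paley family if $\E_if_i=f_i$ and $\E_{i-1}f_i=0$ for all $i$.
It is a \emph{continuous} one, with band width $N$, if $\widehat{f_i}$ is
supported in $\{2^{i-N}<|\xi|<2^{i+N}\}$.\footnote{These are the conventions
of the journal version of \cite{dmt}. The preprint treats $n=1$.}
For a finite interval $J$ of integers we write
$$f(J)=\sum_{i\in J}f_i\ ,\qquad
\Pi_J(f,g)=\sum_{i,j\in J,\ i<j}f_i\,g_j\ ,$$
and we shorten $f((\alpha,\beta])$ to $f(\alpha,\beta]$. We also put
$$\|f\|_{p,r}=\Big\|\Big(\sum_i|f_i|^r\Big)^{1/r}\Big\|_p\ .$$
Measurable real functions $N_0\le N_1\le\dots$ on $\R^n$ determine at each
point the disjoint intervals $J_k=\{i\in\Z: N_{k-1}<i\le N_k\}$.

Variational and jump estimates for the linear sums $f(J_k)$ go back to
L\'epingle \cite{lepingle}, Pisier and Xu \cite{px}, and Bourgain
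\cite{bourgain}; see \cite{jsw,dmt} for continuous families. Our subject is
their bilinear counterpart, due to Do, Muscalu and Thiele
\cite[Theorem 1.2]{dmt}.

\begin{theorem}\label{main}
Let $1<p,q<\infty$ and $1\le r,s\le2$, put
$$u=\frac{pq}{p+q}\ ,\qquad \tau=\frac{rs}{r+s}\ ,$$
and let $t\ge\tau$. Let each of $f$ and $g$ be a Littlewood-Paley family,
either discrete or continuous with band width $N$.

If $\max(r,s)<2$ or $t>\tau$, we have
\begin{equation}\label{strong}
\Big\|\Big(\sum_k|\Pi_{J_k}(f,g)|^t\Big)^{1/t}\Big\|_u
\le C\|f\|_{p,r}\|g\|_{q,s}\ .
\end{equation}
In the remaining case $\max(r,s)=2$ and $t=\tau$, we have for all $\lambda>0$
\begin{equation}\label{jump}
\big\|\lambda\,(\#\{k:|\Pi_{J_k}(f,g)|>\lambda\})^{1/t}\big\|_u
\le C\|f\|_{p,r}\|g\|_{q,s}\ .
\end{equation}
The constant depends only on $p,q,r,s,t,N,n$.
\end{theorem}

The proof in \cite{dmt} starts from the linear variational estimates and
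the maximal paraproduct inequality. It treats $r=1$ or $s=1$, then
$p=q=r=s=2$, and reaches the other exponents by bilinear interpolation, a
Calder\'on-Zygmund decomposition and sharp function estimates. For
martingales and $r=s=2$, the diagonal case $p=q$ of (\ref{strong}) is treated
by Friz and Victoir \cite{fv} and Chevyrev and Friz \cite{cf}. Kova\v c and
Zorin-Kranich \cite{kzk} gave a shorter proof than that of \cite{dmt} for
martingales with $r=s=2$ and all $p,q$. It allows general filtrations, and
uses a weighted Davis inequality, a vector valued Doob inequality, Gundy's
decomposition and bilinear interpolation. Friz and Zorin-Kranich \cite{fzk}
extended the variational estimate to more general integrands. For
$\max(r,s)<2$ one can also reduce (\ref{strong}) to the linear estimates by
Young's inequality for Stieltjes integrals \cite{young}.

We shall need none of these results and no interpolation theorem. We quote
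only two classical linear inequalities. The first is that of Fefferman and
Stein \cite{fs} for the Hardy-Littlewood maximal operator $M$ and arbitrary
functions $h_i$,
\begin{equation}\label{FS}
\|(Mh_i)\|_{p,r}\le C\|(h_i)\|_{p,r}\ ,\qquad 1<p,r<\infty\ .
\end{equation}
The second is Burkholder's square function inequality \cite{burkholder}: for
a finite discrete family $(z_j)$ with values in a Hilbert space,
\begin{equation}\label{B}
\int\Big|\sum_jz_j\Big|^{2K}\le C_K\int\Big(\sum_j|z_j|^2\Big)^K\ ,
\qquad 1\le K<\infty\ .
\end{equation}

The idea is to restart the sums of $f$, of $g$ and of their paraproduct as
soon as this triple leaves the unit ball. For discrete families, the
paraproduct between two restarts is then a martingale transform of $g$ with
multipliers bounded by $1$, so that no bilinear estimate is called for. All
these pieces, for all jump sizes, form the coordinates of one martingale, to
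which we apply (\ref{B}) once. The exponents $p$ and $q$ are reached by
scaling.

Several of the devices are borrowed. Counting jumps by stopping times and
summing over the jump sizes is the method of \cite{px,bourgain}, adapted to
paraproducts in \cite{dmt}. The triple above and Chen's identity for it are
standard in rough path theory; see \cite{fv,cf,kzk}. In the linear case,
Zorin-Kranich \cite[Section 2]{zk} dominates the variation pointwise by a
weighted square sum of stopped increments, and notes that a vector valued
martingale inequality applies to it. Proposition~\ref{decomp} is an $\ell^r$
version of the square function estimate of Jones, Seeger and Wright
\cite{jsw}, written in the martingale plus coboundary form of Gordin
\cite{gordin}. That estimate is combined with summation by parts already in
\cite{dmt}. The truncation in Section~\ref{reduction} is in the manner of
Burkholder and Gundy \cite{bg}, and the one in Section~\ref{completion} does
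by hand what real interpolation does in \cite{px}.

The formulation \cite[Theorem 1.3]{dmt} for arbitrary sequences follows as
well. Indeed, let $\phi$ be a Schwartz function with spectrum in an annulus
and put $\phi_i=2^{in}\phi(2^i\,\cdot)$. Then $(\phi_i*f_i)$ is a continuous
family and $\|(\phi_i*f_i)\|_{p,r}\le C\|f\|_{p,r}$. This holds by (\ref{FS})
if $r>1$, and by duality from $\int|\phi_i*f_i|\,|h|\le C\int|f_i|\,Mh$ if
$r=1$.

\section{Comparison of continuous and discrete families}

For a discrete family $d$, let $d_j^*(x)$ be the maximum of $|d_j|$ on the
dyadic cube of side length $2^{1-j}$ containing $x$. For $n=1$ this is just
$|d_j(x)|$.

\begin{proposition}\label{decomp}
Let $1<p<\infty$ and $1\le r\le2$, and let $f$ be a Littlewood-Paley family
in $L^p$ with finitely many nonzero terms. There are a discrete family $d$
and a sequence of functions $e$ such that
\begin{equation}\label{split}
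f_j-d_j=\begin{cases}e_j&\text{if }r=1,\\ e_j-e_{j-1}&\text{if }r>1,\end{cases}
\end{equation}
and $\|d^*\|_{p,r}+\|e\|_{p,r}\le C\|f\|_{p,r}$.
\end{proposition}

For $r=1$ take $d=0$ and $e=f$. For $r>1$ we obtain (\ref{split}) with
$$d_j=(\E_j-\E_{j-1})\sum_if_i\ ,\qquad
e_j=\sum_i\big(1_{i\le j}\,f_i-\E_jf_i\big)\ .$$
Since $d_j^*\le CMd_j$, by (\ref{FS}) and (\ref{split}) only $\|e\|_{p,r}$
has to be estimated. If $f$ is discrete, then $e=0$. If $f$ is continuous,
fix $1<\rho<\min(p,r)$ and $0<\epsilon<1/\rho'$, where $\rho'$ is the
conjugate exponent. We claim that
\begin{equation}\label{decay}
|1_{i\le j}\,f_i-\E_jf_i|\le C2^{-\epsilon|i-j|}(M|f_i|^\rho)^{1/\rho}\ .
\end{equation}
As convolution with $2^{-\epsilon|i|}$ is bounded on $\ell^r(\Z)$, the
estimate for $e$ then follows from (\ref{FS}) with exponents $p/\rho$ and
$r/\rho$.

To prove (\ref{decay}) at a point $x$, dilate so that $j=0$, and let $Q$ be
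the dyadic unit cube containing $x$. We have $f_i=\phi_i*f_i$ for an even
Schwartz function $\phi$ of mean zero that depends only on $N$ and $n$. If
$i\le0$, then $|\nabla f_i|=|(\nabla\phi_i)*f_i|\le C2^iMf_i(x)$ on $Q$,
which gives (\ref{decay}).

If $i>0$, put $\delta(y)=\operatorname{dist}(y,\partial Q)$ and
$w(y)=(1+|x-y|)^{-n-1}$. The function $1_Q$ is constant on the open ball of
radius $\delta(y)$ about $y$, and $|x-y|\le\delta(y)+\sqrt n$. Cancellation
and decay of $\phi$ therefore give
$$|\phi_i*1_Q(y)|\le\int_{|v|\ge2^i\delta(y)}|\phi(v)|\,dv
\le C(2^i\delta(y))^{-\epsilon}w(y)\ .$$
By H\"older's inequality,
$$|\E_0f_i(x)|=\Big|\int f_i\,(\phi_i*1_Q)\Big|
\le C2^{-\epsilon i}\Big(\int|f_i|^\rho w\Big)^{1/\rho}
\Big(\int\delta^{-\epsilon\rho'}w\Big)^{1/\rho'}.$$
The first integral on the right is at most $CM|f_i|^\rho(x)$, and the second
is bounded because $\epsilon\rho'<1$. This proves (\ref{decay}) and
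Proposition~\ref{decomp}.

\section{Reduction of Theorem~\ref{main} to a pointwise estimate}
\label{reduction}

By monotonicity of the $\ell^t$ norms we may assume $t<\infty$. By Fatou's
lemma we may assume that $f_j=g_j=0$ unless $-L<j\le L$, for some integer
$L$. We intersect each $J_k$ with $(-L,L]$. From now on all intervals lie in
this range, and so does the index $j$.

Let $d,e$ and $\tilde d,\tilde e$ be given by Proposition~\ref{decomp} for
$f,p,r$ and for $g,q,s$ respectively. Put
$$F=\Big(\sum_{i\in\Z}\big((d_i^*)^r+|e_i|^r\big)\Big)^{1/r},\qquad
G=\Big(\sum_{i\in\Z}\big((\tilde d_i^*)^s+|\tilde e_i|^s\big)\Big)^{1/s},$$
$$a_j=(d_j^*)^r+(\tilde d_j^*)^s\ ,\qquad A=F^r+G^s\ .$$
Then $\|F\|_p\le C\|f\|_{p,r}$, $\|G\|_q\le C\|g\|_{q,s}$ and
$\sum_ja_j\le A$. The sequence $(a_j)$ is \emph{predictable}, meaning that
its $j$-th term is constant on dyadic cubes of side length $2^{1-j}$.
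Termwise multiplication by a predictable sequence preserves discrete
families.

Let $T$ be the function whose $L^u$ norm is taken in (\ref{strong}) or in
(\ref{jump}), according to the case at hand.

\begin{proposition}\label{pointwise}
There is a discrete family $(z_j)$ with values in a Hilbert space such that,
pointwise and with $C$ depending only on $r,s,t$,
$$|z_j|^2\le Ca_j\ ,\qquad
\min(1,T^t)\le C\Big(A+\Big|\sum_jz_j\Big|^2\Big)\ .$$
\end{proposition}

We postpone the proof and deduce the theorem. Put $y_j=z_j$ where
$\sum_{-L<i\le j}a_i\le1$, and $y_j=0$ elsewhere. By predictability $(y_j)$
is a discrete family. It agrees with $(z_j)$ where $A\le1$, and
$$\sum_j|y_j|^2\le C\min(1,A)\ .$$
For a small constant $c>0$, the proposition shows that $T>1$ forces $A>c$ or
$|\sum_jy_j|>c$. Fix $K>\max(p,q)$. Chebyshev's inequality and (\ref{B}) give
$$|\{T>1\}|\le C\int\min(1,A)^K
\le C\int\big(\min(1,F)^K+\min(1,G)^K\big)\ ,$$
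where the last step uses $r,s\ge1$.

Given $\mu>0$, apply this to $\mu^{-1/p}f$ and $\mu^{-1/q}g$, with
$\mu^{-1/u}\lambda$ in place of $\lambda$ in the case (\ref{jump}). The
functions $F^p$, $G^q$ and $T^u$ are then all divided by $\mu$, so that
$$|\{T^u>\mu\}|\le
C\int\big(\min(1,F^p/\mu)^{K/p}+\min(1,G^q/\mu)^{K/q}\big)\ .$$
Since $K/p$ and $K/q$ exceed $1$, integration over $0<\mu<\infty$ yields
$$\int T^u\le C\int(F^p+G^q)\ .$$
Thus $\|T\|_u\le C$ when $\|f\|_{p,r}=\|g\|_{q,s}=1$, uniformly in $\lambda$.
Theorem~\ref{main} follows by homogeneity.

\section{Discrete families and stopping times}

\begin{proposition}\label{stopping}
For any two discrete families $d,\tilde d$ there are a discrete family
$(z_j)$ with values in a Hilbert space and, at each point, a set
$\Sigma\subset(-L,L]$ of integers such that
\begin{equation}\label{size}
|z_j|^2\le|d_j|^2+2|\tilde d_j|^2\ ,\qquad
\#\Sigma\le\Big|\sum_jz_j\Big|^2\ ,
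\end{equation}
and every interval $J$ disjoint from $\Sigma$ satisfies
\begin{equation}\label{free}
|d(J)|\le2\ ,\qquad|\tilde d(J)|\le2\ ,\qquad|\Pi_J(d,\tilde d)|\le4\ .
\end{equation}
\end{proposition}

For the proof, consider the vectors
$$X(J)=\big(d(J),\ \tilde d(J),\ \Pi_J(d,\tilde d)\big)\in\C^3\ .$$
Put $m_0=-L$, and let $m_{l+1}$ be the least $j\in(m_l,L]$ with
$|X(m_l,j]|>1$, for as long as there is one. Let $\Sigma=\{m_1,m_2,\dots\}$.

Given $j$, let $l\ge0$ be the largest index with $m_l<j$. Define
$z_j\in\ell^2(\mathbb N_0;\C^3)$ to have $l$-th entry
$$X(m_l,j]-X(m_l,j-1]=\big(d_j,\ \tilde d_j,\ d(m_l,j-1]\,\tilde d_j\big)$$
and all other entries zero. Both $l$ and $d(m_l,j-1]$ are determined by the
$d_i,\tilde d_i$ with $i<j$. They are therefore predictable, and $(z_j)$ is a
discrete family. The stopping rule gives $|d(m_l,j-1]|\le1$, hence the first
inequality in (\ref{size}). Whenever $m_{l+1}$ exists, the $l$-th entry of
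$\sum_jz_j$ is $X(m_l,m_{l+1}]$, which has length greater than $1$. This
gives the second.

Finally, let $J=(\alpha,\beta]$ be disjoint from $\Sigma$, and let $m$ be the
largest $m_l\le\alpha$. No stopping occurs in $(m,\beta]$, so $X(m,\alpha]$
and $X(m,\beta]$ have length at most $1$. Subtracting them gives the first
two bounds in (\ref{free}). The third follows from Chen's identity
$$\Pi_J(d,\tilde d)=\Pi_{(m,\beta]}(d,\tilde d)-\Pi_{(m,\alpha]}(d,\tilde d)
-d(m,\alpha]\,\tilde d(J)\ .$$
This proves Proposition~\ref{stopping}.

\section{Completion of the proof of Theorem~\ref{main}}\label{completion}

We return to the notation of Section~\ref{reduction} and prove
Proposition~\ref{pointwise}.

\subsection*{Jumps of one size}
For $\theta>0$, apply Proposition~\ref{stopping} to the discrete families
$$\theta^{-1/r}\,1_{a_j\le\theta}\,d_j\ ,\qquad
\theta^{-1/s}\,1_{a_j\le\theta}\,\tilde d_j\ ,$$
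and call the result $(z_j^\theta)$ and $\Sigma^\theta$. With
$\sigma=2/\max(r,s)\ge1$ we have
\begin{equation}\label{ztheta}
|z_j^\theta|^2\le3\,(a_j/\theta)^\sigma\,1_{a_j\le\theta}\ .
\end{equation}
We give the interval $J_k$ the mass
$$\omega_k=\sum_{j\in J_k}\big(a_j+|e_{j-1}|^r+|e_j|^r
+|\tilde e_{j-1}|^s+|\tilde e_j|^s\big)\ ,$$
so that $\sum_k\omega_k\le2A$. Let $\nu(\theta)$ be the number of $k$ with
$|\Pi_{J_k}(f,g)|>16\,\theta^{1/\tau}$. We claim that
\begin{equation}\label{count}
\nu(\theta)\le\Big|\sum_jz_j^\theta\Big|^2+\#\{k:\omega_k>\theta\}\ .
\end{equation}

At most $\#\Sigma^\theta$ of the intervals $J_k$ meet $\Sigma^\theta$. By
(\ref{size}) it is therefore enough to show
$|\Pi_J(f,g)|\le16\,\theta^{1/\tau}$ when $J=J_k=(\alpha,\beta]$ is nonempty,
misses $\Sigma^\theta$, and has mass at most $\theta$. Since
$1/\tau=1/r+1/s$, we may divide $f,d,e$ by $\theta^{1/r}$ and
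$g,\tilde d,\tilde e$ by $\theta^{1/s}$, and so assume $\theta=1$.

Now $a_j\le1$ on $J$, so (\ref{free}) holds for the untruncated families
$d,\tilde d$ on every subinterval of $J$. Since $\omega_k\le1$ and $r,s\le2$,
each of the sequences $d_j$, $\tilde d_j$, $e_{j-1}$, $e_j$,
$\tilde e_{j-1}$, $\tilde e_j$ has norm at most $1$ in $\ell^2(J)$. The same
bound holds in $\ell^1(J)$ for $e_j$ if $r=1$, and for $\tilde e_j$ if $s=1$.
Let $\|h\|_J$ be the larger of $\|h\|_{\ell^2(J)}$ and the maximum of
$|h(I)|$ over all intervals $I\subset J$. Then (\ref{free}) and (\ref{split})
give
$$\|d\|_J\le2\ ,\qquad
\|g\|_J\le\|\tilde d\|_J+\|g-\tilde d\|_J\le2+2\ .$$
Using (\ref{split}) again, we compute
\begin{align*}
\Pi_J(d,g-\tilde d)&=\begin{cases}
\sum_{j\in J}d(\alpha,j-1]\,\tilde e_j&\text{if }s=1,\\[2pt]
d(J)\,\tilde e_\beta-\sum_{i\in J}d_i\,\tilde e_i&\text{if }s>1,
\end{cases}\\[4pt]
\Pi_J(f-d,g)&=\begin{cases}
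\sum_{i\in J}e_i\,g(i,\beta]&\text{if }r=1,\\[2pt]
\sum_{j\in J}e_{j-1}\,g_j-e_\alpha\,g(J)&\text{if }r>1.
\end{cases}
\end{align*}
By the triangle and Cauchy-Schwarz inequalities, these two expressions have
modulus at most $2\|d\|_J$ and $2\|g\|_J$ respectively. Hence
$$|\Pi_J(f,g)|\le|\Pi_J(d,\tilde d)|+|\Pi_J(d,g-\tilde d)|+|\Pi_J(f-d,g)|
\le4+4+8\ ,$$
which proves (\ref{count}).

In the case (\ref{jump}) we have $t=\tau$ and $\sigma=1$. Take
$\theta=(\lambda/16)^\tau$ and $z_j=\theta^{1/2}z_j^\theta$. Then
$|z_j|^2\le3a_j$ by (\ref{ztheta}), and (\ref{count}) gives
$$T^t=16^\tau\,\theta\,\nu(\theta)
\le16^\tau\Big(\Big|\sum_jz_j\Big|^2+2A\Big)\ .$$
This is Proposition~\ref{pointwise} in that case.

\subsection*{Summing over the sizes}
In the case (\ref{strong}), put $\gamma=t/\tau\ge1$. The hypothesis of this
case says exactly that $\gamma>1$ or $\sigma>1$. Let $\theta$ run through
$1,\frac12,\frac14,\dots$ and define, in the orthogonal sum of the Hilbert
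spaces,
$$z_j=\big(\theta^{\gamma/2}z_j^\theta\big)_\theta\ .$$
By (\ref{ztheta}) we have $z_j=0$ where $a_j=0$, and elsewhere
$$|z_j|^2\le3a_j\sum_{a_j\le\theta\le1}
\theta^{\gamma-1}(a_j/\theta)^{\sigma-1}\le Ca_j\ .$$
Indeed, both factors in the sum are at most $1$, and at least one of them
runs through a geometric progression with a fixed ratio different from $1$.

For $v>0$, the largest of our $\theta$ with $v>16\,\theta^{1/\tau}$ satisfies
$\theta=1$ or $v\le16(2\theta)^{1/\tau}$. Either way
$\min(1,v^t)\le C\theta^\gamma$. Using this for the nonzero values
$v=|\Pi_{J_k}(f,g)|$, and then (\ref{count}) and $\theta^\gamma\le\theta$, we
obtain
\begin{align*}
\min(1,T^t)&\le\sum_k\min\big(1,|\Pi_{J_k}(f,g)|^t\big)
\le C\sum_\theta\theta^\gamma\nu(\theta)\\
&\le C\Big|\sum_jz_j\Big|^2+C\sum_k\sum_{\theta<\omega_k}\theta\ .
\end{align*}
The last double sum is at most $2\sum_k\omega_k\le4A$. This establishes
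Proposition~\ref{pointwise}, and with it Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{bourgain} J. Bourgain, \emph{Pointwise ergodic theorems for
arithmetic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. 69 (1989), 5--45.

\bibitem{burkholder} D. L. Burkholder, \emph{Sharp inequalities for
martingales and stochastic integrals}, Ast\'erisque 157--158 (1988), 75--94.

\bibitem{bg} D. L. Burkholder and R. F. Gundy, \emph{Extrapolation and
interpolation of quasi-linear operators on martingales}, Acta Math. 124
(1970), 249--304.

\bibitem{cf} I. Chevyrev and P. K. Friz, \emph{Canonical RDEs and general
semimartingales as rough paths}, Ann. Probab. 47 (2019), 420--463.

\bibitem{dmt} Y. Do, C. Muscalu and C. Thiele, \emph{Variational estimates
for paraproducts}, Rev. Mat. Iberoam. 28 (2012), 857--878; arXiv:1009.5187.

\bibitem{fs} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities},
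Amer. J. Math. 93 (1971), 107--115.

\bibitem{fv} P. Friz and N. Victoir, \emph{The Burkholder-Davis-Gundy
inequality for enhanced martingales}, S\'eminaire de Probabilit\'es XLI,
Lecture Notes in Math. 1934, Springer, 2008, 421--438.

\bibitem{fzk} P. Friz and P. Zorin-Kranich, \emph{Rough semimartingales and
$p$-variation estimates for martingale transforms}, Ann. Probab. 51 (2023),
397--441.

\bibitem{gordin} M. I. Gordin, \emph{The central limit theorem for stationary
processes}, Dokl. Akad. Nauk SSSR 188 (1969), 739--741.

\bibitem{jsw} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational
and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360
(2008), 6711--6742.

\bibitem{kzk} V. Kova\v c and P. Zorin-Kranich, \emph{Variational estimates
for martingale paraproducts}, Electron. Commun. Probab. 24 (2019), no. 48,
1--14.

\bibitem{lepingle} D. L\'epingle, \emph{La variation d'ordre $p$ des
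semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.

\bibitem{px} G. Pisier and Q. Xu, \emph{The strong $p$-variation of
martingales and orthogonal series}, Probab. Theory Related Fields 77 (1988),
497--514.

\bibitem{young} L. C. Young, \emph{An inequality of the H\"older type,
connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\bibitem{zk} P. Zorin-Kranich, \emph{Lecture notes on martingale
inequalities}, arXiv:2404.17197.

\end{thebibliography}

\end{document}
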